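# Matroid Partition in $O(n^2\log n)$ Independence Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We are given independence oracles for $k$ matroids on a common ground set of $n$ elements. The matroid partition problem asks for disjoint sets, the $i$-th independent in the $i$-th matroid, whose union has the maximum possible size $p$. We give a deterministic algorithm that uses $O((kn+\min\{p^2,kp^{3/2}\})\log p)$ queries. For $k\le n$ this is $O(n^2\log n)$. This improves Terao's $\tilde O(n^{7/3})$ bound and matches the $\Omega(n^2)$ lower bound up to one logarithmic factor. The key step is a counting lemma which shows that the fundamental circuits of an old solution can still answer most queries after every part of that solution has changed.

## 1. Introduction

Let $M_i=(V,\mathcal I_i)$, $i\in[k]$, be matroids with $|V|=n$. A *packing* is a tuple $(B_1,\dots,B_k)$ of pairwise disjoint sets with $B_i\in\mathcal I_i$. We write $B$ both for the packing and for the union of its parts. The matroid partition problem, also called matroid union, asks for a packing of maximum size $p$. A *query* asks whether one set is independent in one $M_i$. Throughout, $k'=\min\{k,p\}$, and $\log p$ means $\max\{1,\log_2p\}$.

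### Previous results

The best previous bounds that we know of are the following. All three algorithms are deterministic.

| Source | Queries | Worst case for $k\le n$ |
|---|---|---|
| Cunningham [4] | $O(np^{3/2}+kn)$ | $O(n^{5/2})$ |
| Terao [12, Theorem 3.1] | $O((kn+p\log p)\sqrt p)$ | $O(n^{5/2})$ |
| Terao [12, Theorem 4.1] | $O(k'^{1/3}np\log p+kn)$ | $O(n^{7/3}\log n)$ |

Terao [12, Section 5] also records an $\Omega(kn)$ lower bound, which he credits to an anonymous reviewer.

The standard reduction to matroid intersection does not improve these bounds. It produces an instance with $N=kn$ elements and optimum $p$, and the best known bound for such instances is Blikstad's randomized $\tilde O(Np^{3/4})$ [1]; see also the summary in [5]. For the special case of $k$ identical matroids, Quanrud [11] obtains $\tilde O(n^{3/2})$ queries.

### New result

**Theorem 1.** There is a deterministic polynomial-time algorithm that, without knowing $p$, finds a maximum packing using
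$$
O\Big(kn+\big(k'n+p^{3/2}\big)\log p+p^2\log_2\big(1+k'/\sqrt p\big)\Big) \tag{1}
$$
independence queries, where the last term is zero if $p=0$. In particular, the number of queries is
$$
O\big((kn+\min\{p^2,\;kp^{3/2}\})\log p\big).
$$

This has the following consequences.

* The worst-case query complexity for $k\le n$ is $\tilde\Theta(n^2)$. The exponent was previously known only to lie between $2$ and $7/3$.
* Bound (1) is $O(np\log p+kn)$, so it removes the factor $k'^{1/3}$ from the main theorem of [12]. It is never asymptotically larger than any bound in the table, logarithmic factors included.
* For $k\ge2$, bound (1) is optimal up to a factor $O(\log p)$ whenever $kn\ge p^2$ or $n\ge p^{3/2}$. It is optimal up to a constant factor when $k\ge p\log p$. Section 7 gives the lower bound in the form needed for these statements.

### Approach and credit

Terao's algorithm stores the exchange graph of a packing $S$. It reuses the portion belonging to $M_i$ for as long as the part $S_i$ is unchanged. However, one long augmenting path can change many parts.

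We reuse the stored information after the parts have changed. Call $M_i$ the *home* of the elements of $S_i$. Our procedures always let an element try its home before any other matroid. Under this rule, at each step all but $p-|S|+1$ of the $k$ relevant flats are spanned by known subsets of the old parts $S_i$ (Lemma 3). Membership in those flats can be read from the stored data.

When $p-|S|$ is about $\delta$, a step therefore costs about $\delta$ queries instead of $k$. Halving $\delta$ takes $O(p^2/\delta)$ steps, so these steps cost $\tilde O(p^2)$ queries in total, whatever the value of $\delta$.

The home-first rule and Lemma 3 are the new ingredients. The surrounding framework adapts known ideas:

* Computing a near-optimal solution and then finding $O(\sqrt p)$ augmenting paths follows Hopcroft–Karp [8] and Cunningham [4].
* Our first stage uses labels as in the push-relabel algorithms of Frank–Miklós [7] and Quanrud [11]. Quanrud also finishes with a search that maintains a spanning invariant.
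* Evicting a lowest-labelled element of a circuit is the rule of Fleiner's generalized stable matching algorithm [6] and of the auction of Huang–Kobayashi [9]. See [2] for another matroid auction.
* Finding exchanges by binary search is due to Nguyễn [10] and Chakrabarty et al. [3].

The proofs use only elementary matroid theory.

## 2. Preliminaries

Let $r_i$ and $\operatorname{cl}_i$ denote rank and closure in $M_i$. Suppose $I\in\mathcal I_i$ and $v\in\operatorname{cl}_i(I)$. If $v\in I$, put $D_i(v,I)=\{v\}$. Otherwise put $D_i(v,I)=C-v$, where $C$ is the unique circuit in $I+v$. We use three standard facts.

* **(F1)** For $X\subseteq I$, we have $v\in\operatorname{cl}_i(X)$ if and only if $D_i(v,I)\subseteq X$.
* **(F2)** If $v\notin I$ and $u\in D_i(v,I)$, then $I+v-u$ is independent and has the same closure as $I$.
* **(F3)** If $v\notin I$ and an independent set $I'$ contains $D_i(v,I)$, then $v\in\operatorname{cl}_i(I')\setminus I'$ and $D_i(v,I')=D_i(v,I)$.

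Every packing has at most $r_i(A)$ elements of a set $A$ in its $i$-th part. Hence
$$
p\le |V\setminus A|+\sum_{i=1}^k r_i(A)\qquad\text{for every }A\subseteq V. \tag{2}
$$

The algorithm begins by querying every singleton in every matroid, using $kn$ queries. The costs in Sections 2–5 exclude this preprocessing.

For an independent set $X$, the *span test* "is $v\in\operatorname{cl}_i(X)$?" costs at most one query. After preprocessing, it costs none when $X=\emptyset$. A packing has at most $k'$ nonempty parts, and every independent set has size at most $p$.

**Lemma 2 (binary search [3, 10]).** Let $X\subseteq I\in\mathcal I_i$ and $v\in\operatorname{cl}_i(I)\setminus\operatorname{cl}_i(X)$. Given a linear order on $I\setminus X$, the last element of $D_i(v,I)\setminus X$ can be found with $O(\log p)$ queries.

*Proof.* By (F1), it is the last element of the shortest prefix $P$ of $I\setminus X$ with $v\in\operatorname{cl}_i(X\cup P)$. Find this prefix by binary search. ∎

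## 3. Reusing an old packing

Fix a packing $S$, called the *reference packing*. Its *deficiency* is $\delta=p-|S|$. For $v\in S$, let $\pi(v)$ be the index with $v\in S_{\pi(v)}$. The home $\pi(v)$ does not change when $v$ moves between the parts of another packing.

The *table of $S$* records, for each $v\in S$ and $i\in[k]$, whether $v\in\operatorname{cl}_i(S_i)$. If so, it also records $D_i(v,S_i)$.

An entry with $S_i=\emptyset$ is free. By (F1), any other entry is determined by the span tests of $v$ against $S_i$ and against each $S_i-u$ with $u\in S_i$. These are $1+|S_i|\le2|S_i|$ tests. So the table costs at most $2|S|^2\le 2p^2$ queries.

Let $B$ be a second packing, the *current packing*. Our procedures repeatedly compute
$$
\operatorname{Scan}(v,A)=\{i\in[k]: v\notin\operatorname{cl}_i(B_i\cap A)\}.
$$
Computed directly, a scan costs at most $k'$ queries. Call a set $A\subseteq V$ *anchored* if
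$$
S_i\cap A\subseteq\operatorname{cl}_i(B_i\cap A)\qquad\text{for all }i\in[k].
$$

**Lemma 3.** Suppose that $A$ is anchored and $v\in S$. Given the table of $S$, one can compute $\operatorname{Scan}(v,A)$ with at most $|B\setminus S|$ queries.

*Proof.* Put $e_i=|B_i\cap A|-|S_i\cap A|$. These integers are known without any query.

The independent set $S_i\cap A$ lies in the flat $\operatorname{cl}_i(B_i\cap A)$, which has rank $|B_i\cap A|$. Therefore $e_i\ge0$, and
$$
e_i=0\quad\Longrightarrow\quad\operatorname{cl}_i(B_i\cap A)=\operatorname{cl}_i(S_i\cap A).
$$
Moreover,
$$
\sum_i e_i=|B\cap A|-|S\cap A|\le|B\setminus S|.
$$
So at most $|B\setminus S|$ indices have $e_i>0$. For each of these we make one span test.

If $e_i=0$, then by (F1) we have $v\in\operatorname{cl}_i(B_i\cap A)$ exactly when $v\in\operatorname{cl}_i(S_i)$ and $D_i(v,S_i)\subseteq A$. The table decides both conditions. ∎

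Both procedures below scan only anchored sets, and both maintain $|S\setminus B|\le1$. The latter property gives
$$
|B\setminus S|=|B|-|B\cap S|\le p-(|S|-1)=\delta+1.
$$
Each procedure can thus run in either of two modes, which differ only in how scans of elements of $S$ are computed. We write $\tau$ for the bound on the setup cost and $\sigma$ for the bound on the cost of one such scan.

| Mode | $\tau$ | $\sigma$ |
|---|---|---|
| direct | $0$ | $k'$ |
| table | $2p^2$ | $\delta+1$ |

## 4. Reducing the deficiency

**Proposition 4.** Let $S$ be a packing of deficiency $\delta$, and let $h\ge1$ be an integer. The procedure $\operatorname{Auction}(S,h)$ below returns a packing $B\supseteq S$ with
$$
p-|B|\le\frac12\Big(\delta+\frac{|S|}{h}\Big).
$$
In either mode it uses $O\big(\tau+k'n+ph(\sigma+\log p)\big)$ queries.

### 4.1 The procedure

The procedure maintains a packing $B$ and a positive integer label $\ell(v)$ for every $v\in V$. For $t\ge1$, write
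$$
L_t=\{v\in V:\ell(v)\ge t\},\qquad F_i(t)=\operatorname{cl}_i(B_i\cap L_t).
$$
Thus $F_i(1)\supseteq F_i(2)\supseteq\cdots$. The packing changes only through the following operation.

**Insert$(v,i)$.** This is called only when $v\notin B$ and $v\notin F_i(\ell(v))$.

* If $B_i+v\in\mathcal I_i$, add $v$ to $B_i$ and return a symbol $\bot\notin V$.
* Otherwise, find an element $u\in D_i(v,B_i)$ of minimum label, replace $B_i$ by $B_i+v-u$, and return $u$. We say that $u$ is *evicted*.

**Auction$(S,h)$.**

1. Set $B\gets S$. Give every element of $S$ label $1$ and every element of $V\setminus S$ label $h$. Declare all pairs $(x,i)\in(V\setminus S)\times[k]$ *untried*.
2. While there is an untried pair $(x,i)$ with $x\notin B$, choose one and do the following.
   * **(a)** Mark $(x,i)$ as tried. If $x\in F_i(h)$, set $v\gets\bot$. Otherwise set $v\gets\operatorname{Insert}(x,i)$.
   * **(b)** While $v\in S$, compute $J=\operatorname{Scan}(v,L_{\ell(v)})$ and act as follows.
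     * If $J\ne\emptyset$, set $v\gets\operatorname{Insert}(v,\min J)$.
     * If $J=\emptyset$, increase $\ell(v)$ by one. Then, if $v\notin F_{\pi(v)}(\ell(v))$, set $v\gets\operatorname{Insert}(v,\pi(v))$.
3. Return $B$.

The last line of step 2(b) is the home-first rule. Labels of elements outside $S$ never change. If such an element is evicted, the inner loop ends, and its remaining untried pairs become eligible again in the outer loop.

### 4.2 Invariants

**Lemma 5.** The operation $\operatorname{Insert}(v,i)$ is well defined, costs $O(\log p)$ queries, and keeps $B$ a packing. If it evicts $u$, then $\ell(u)<\ell(v)$. It does not shrink any flat $F_j(t)$, and afterwards $v\in F_i(\ell(v))$.

*Proof.* The last assertion holds because $v$ joins $B_i$. The others are immediate if nothing is evicted.

Suppose that $B_i+v$ is dependent, and let $D=D_i(v,B_i)$. Since $v\notin F_i(\ell(v))$, fact (F1) shows that $D$ contains an element of label less than $\ell(v)$. So $u$ exists and $\ell(u)<\ell(v)$. We find $u$ by Lemma 2, taking $X=\emptyset$ and ordering $B_i$ by nonincreasing label. By (F2), $B$ remains a packing.

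If $t>\ell(u)$, the set $B_i\cap L_t$ loses no element. If $t\le\ell(u)$, then $I=B_i\cap L_t$ contains $D$ and is replaced by $I+v-u$. Its closure is unchanged by (F3) and (F2). The other parts are untouched. ∎

The label of $v$ is increased only when $v\notin B$, and this changes no $F_j(t)$. Consequently, **no flat $F_j(t)$ ever shrinks during the auction.**

**Lemma 6.** Whenever the outer loop condition is tested, $S\subseteq B$. Whenever the inner loop condition is tested, $v\notin B$ and $S\setminus B\subseteq\{v\}$. At both kinds of test the following hold.

* **(A1)** $u\in F_{\pi(u)}(\ell(u))$ for every $u\in S$.
* **(A2)** $u\in F_i(\ell(u)-1)$ for every $i\in[k]$ and every $u\in S$ with $\ell(u)\ge2$.
* **(A3)** $x\in F_i(h)$ for every tried pair $(x,i)$.
* **(A4)** All labels are at most $h+1$. Every element $u$ of label $h+1$ belongs to $S$ and lies in $B_{\pi(u)}$.

*Proof.* An insertion evicts at most one element, which becomes $v$. The inner loop continues as long as that element belongs to $S$. This proves the first two assertions.

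Properties (A1)–(A4) hold initially. Since the flats never shrink, (A1) and (A2) need to be checked only for an element whose label is increased. The label of $v$ rises from $t$ to $t+1$ only when $J=\emptyset$, that is, when $v\in F_i(t)$ for all $i$. This gives (A2). Immediately afterwards, either $v\in F_{\pi(v)}(t+1)$ already holds, or $v$ is inserted into $B_{\pi(v)}$. This gives (A1). Step 2(a) establishes (A3) in the same way.

For (A4), the element $v$ is outside $B$ at the start of an inner iteration, so its label is at most $h$ by induction. Thus labels never exceed $h+1$.

Suppose the label of $v$ rises to $h+1$. By induction,
$$
B_{\pi(v)}\cap L_{h+1}\subseteq S_{\pi(v)}-v.
$$
Since $S_{\pi(v)}$ is independent, $v\notin F_{\pi(v)}(h+1)$. Hence $v$ is inserted into $B_{\pi(v)}$. By Lemma 5, an element of label $h+1$ is never evicted. ∎

### 4.3 Proof of Proposition 4

*Number of operations.* By (A4), there are at most $|S|h\le ph$ label increases.

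Consider the potential $\sum_{u\in B}\ell(u)$, which lies between $0$ and $p(h+1)$. Label increases do not change it. Each insertion raises it by at least one, by Lemma 5. So there are at most $p(h+1)$ insertions.

Every inner iteration makes an insertion or a label increase, so there are $O(ph)$ inner iterations in total. There are at most $kn$ outer iterations. In particular, the procedure terminates.

*Queries.* Every set $L_t$ is anchored at the time of a scan. Indeed, for $u\in S_i\cap L_t$, property (A1) gives
$$
u\in F_i(\ell(u))\subseteq F_i(t)=\operatorname{cl}_i(B_i\cap L_t).
$$
Also $|S\setminus B|\le1$, and only elements of $S$ are scanned. Thus each scan costs at most $\sigma$. The inner iterations and all insertions together cost $O(ph(\sigma+\log p))$ queries.

The span test in step 2(a) is made at most once per pair $(x,i)$. It is free unless $B_i\ne\emptyset$. Parts never decrease in size, so at most $k'$ parts are ever nonempty. These tests therefore cost at most $k'n$ queries. Adding the setup cost $\tau$ gives the stated bound.

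*Progress.* Consider the final state, in which $S\subseteq B$, and put $g=|B|-|S|$. Choose $t\in[h]$ such that at most $|S|/h$ elements of $S$ have label exactly $t$. Let
$$
A=(V\setminus B)\cup(S\cap L_{t+1}).
$$
We claim that $A\subseteq F_i(t)$ for every $i$. If $x\in V\setminus B$, then $(x,i)$ has been tried, so $x\in F_i(h)\subseteq F_i(t)$ by (A3). If $u\in S\cap L_{t+1}$, then $u\in F_i(\ell(u)-1)\subseteq F_i(t)$ by (A2).

It follows that
$$
\sum_i r_i(A)\le\sum_i|B_i\cap L_t|=g+|S\cap L_t|.
$$
We also have $|V\setminus A|=|B|-|S\cap L_{t+1}|$. Inequality (2) now yields
$$
p\le|B|+g+|S\cap L_t|-|S\cap L_{t+1}|\le|B|+g+|S|/h.
$$
Substituting $g=\delta-(p-|B|)$ gives $2(p-|B|)\le\delta+|S|/h$. ∎

## 5. The last augmentations

**Proposition 7.** Let $S$ be a packing of deficiency $\delta$. The procedure $\operatorname{Finish}(S)$ below returns a maximum packing. In either mode it uses $O\big(\tau+k'n+p(\delta+1)(\sigma+\log p)\big)$ queries.

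### 5.1 The procedure

Start with $B=S$ and $Z=\emptyset$. Process the elements $x\in V\setminus S$ one at a time, running one search for each, and return $B$ at the end. The reference packing $S$ stays fixed throughout.

The search from $x$ grows a set $A$, initially $Z+x$. The packing $B$ is unchanged until the search ends. The search uses the following operation, for $v\in A\setminus Z$.

**Expand$(v,i)$.**

* If $v\notin\operatorname{cl}_i(B_i)$, the whole search stops with *success at $(v,i)$*.
* Otherwise, add every element of $D_i(v,B_i)\setminus A$ to $A$, and record $v$ as its *parent*.

The search repeatedly applies the first applicable rule in this list.

* **(R1)** If some $v\in S\cap(A\setminus Z)$ has not been treated by (R1) in this search, call $\operatorname{Expand}(v,\pi(v))$.
* **(R2)** If some $v\in A\setminus Z$ has not been treated by (R2) in this search, compute $J=\operatorname{Scan}(v,A)$ and call $\operatorname{Expand}(v,i)$ for each $i\in J$.
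* **(R3)** Stop with *failure* and set $Z\gets A$.

Giving (R1) priority is again the home-first rule. After a success, we leave $Z$ unchanged and update $B$ by the next lemma.

**Lemma 8.** Suppose $x\notin B\cup Z$ and the search from $x$ succeeds. Without further queries, one can construct a packing with union $B+x$ in which every set $B_i\cap Z$ is unchanged.

*Proof.* Let the search succeed at $(v,i^*)$. Following parents gives a sequence
$$
x=v_0,\ v_1,\ \dots,\ v_m=v
$$
of distinct elements of $A\setminus Z$. For $j\ge1$, let $i_j$ be the index with $v_j\in B_{i_j}$. The element $v_j$ entered $A$ during a call $\operatorname{Expand}(v_{j-1},i_j)$. Put
$$
D^j=D_{i_j}(v_{j-1},B_{i_j}).
$$
Then $v_j\in D^j$. Also $v_{j-1}\notin B_{i_j}$, since otherwise $D^j$ would equal $\{v_{j-1}\}$.

When that call ended, all of $D^j$ was in $A$. The elements $v_{j+1},\dots,v_m$ entered $A$ in later calls. Therefore
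$$
D^j\cap\{v_{j+1},\dots,v_m\}=\emptyset. \tag{3}
$$

For $j=m,m-1,\dots,1$, in this order, replace $v_j$ by $v_{j-1}$ in part $i_j$. Before step $j$, only $v_{j+1},\dots,v_m$ have been removed from any part. By (3), part $i_j$ still contains $D^j$. By (F3) and (F2), step $j$ preserves the independence and the closure of that part.

Finally, add $v_m$ to part $i^*$. The closure of this part is unchanged and does not contain $v_m$, so the part remains independent.

Each of $v_1,\dots,v_m$ has left its original part, and each of $v_0,\dots,v_m$ has entered exactly one part. The result is therefore a packing with union $B+x$. No element of $Z$ has moved. ∎

### 5.2 Proof of Proposition 7

*Correctness.* We claim that between searches:

1. $S\subseteq B$.
2. $(B\cup Z)\setminus S$ is the set of elements processed so far.
3. $Z\subseteq\operatorname{cl}_i(B_i\cap Z)$ for every $i$.

These statements hold initially. By statement 2, the next element $x$ lies outside $B\cup Z$. A successful search preserves all three statements by Lemma 8.

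Consider a failed search. It preserves statements 1 and 2 because $Z+x\subseteq A\subseteq(B\cup Z)+x$. Once (R2) has treated $v$, we have $v\in\operatorname{cl}_i(B_i\cap A)$ for all $i$, and this remains true as $A$ grows. At failure, (R2) has treated all of $A\setminus Z$. Together with statement 3 for the old $Z$, this proves statement 3 for the new $Z$.

At the end, $V\setminus B\subseteq Z$, and $r_i(Z)=|B_i\cap Z|$ for every $i$. By (2),
$$
p\le|V\setminus Z|+\sum_i r_i(Z)=|B\setminus Z|+|B\cap Z|=|B|.
$$
So $B$ is maximum, and $Z$ certifies this.

*Visits.* Say that an element is *visited* when Expand adds it to $A$. Every visited element belongs to $B$ at that time, and hence to the final $B$.

There are $\delta$ successful searches. An element visited in a failed search enters $Z$ and is never visited again. Thus each element is visited at most $\delta+1$ times. The final $B$ has $p$ elements, of which $\delta$ lie outside $S$. So there are at most $p(\delta+1)$ visits, and at most $\delta(\delta+1)$ of them are to elements outside $S$.

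*Cost of expansions.* A call to Expand that visits $a$ elements costs $O(1+a\log p)$ queries. Indeed, after testing whether $v\in\operatorname{cl}_i(B_i)$, we apply Lemma 2 with $X=B_i\cap A$ for as long as $v\notin\operatorname{cl}_i(B_i\cap A)$.

Rule (R1) makes at most one call per visit. Each call made by (R2) either visits an element or ends the search with success. This is because $i\in J$, and the calls for other indices do not change $B_i\cap A$. All expansions therefore cost $O(p(\delta+1)\log p)$ queries.

*Cost of scans.* The set $A$ is anchored whenever (R2) is applied. For $u\in S_i\cap Z$, we have $u\in\operatorname{cl}_i(B_i\cap A)$ by statement 3. For $u\in S_i\cap(A\setminus Z)$, the same holds because (R1) has already treated $u$. Hence scans of elements of $S$ cost at most $p(\delta+1)\sigma$ queries in total.

All other scans are computed directly. Those of the starting elements $x$ cost at most $k'n$. Those of visited elements outside $S$ cost at most $\delta(\delta+1)k'$. In both modes $\delta k'\le p\sigma$, so this is at most $p(\delta+1)\sigma$. Adding the setup cost $\tau$ completes the proof. ∎

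## 6. Proof of Theorem 1

The full algorithm is as follows.

1. Query all singletons. Set $S\gets\operatorname{Auction}(\emptyset,1)$, using direct mode, and put $q=|S|$. If $q=0$, return the empty packing.
2. For $h=1,2,4,\dots$ with $h\le\sqrt q$, execute $S\gets\operatorname{Auction}(S,h)$ twice. Use table mode if $kh>q$, and direct mode otherwise.
3. Return $\operatorname{Finish}(S)$. Use table mode if $k>\sqrt q$, and direct mode otherwise.

Each call uses its own input as the reference packing. In table mode it builds a new table.

Proposition 4 applied to step 1 gives $p-q\le p/2$, so
$$
p/2\le q\le p.
$$
In particular, the output is correct if $q=0$. Otherwise it is correct by Proposition 7. It remains to count queries for $q\ge1$.

**Deficiencies.** At the start of the round with parameter $h$, the deficiency is at most $3p/h$. This is clear for $h=1$. If it holds for $h$, then by Proposition 4 the deficiency is at most $2p/h$ after the first call and at most $3p/(2h)$ after the second. This proves the claim by induction.

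The first unused value of $h$ exceeds $\sqrt q$. So step 3 starts with deficiency at most $3p/\sqrt q=O(\sqrt p)$.

**Terms common to both modes.** There are $O(\log p)$ calls, and the values of $h$ sum to $O(\sqrt p)$. The preprocessing, the whole first auction, and all terms of Propositions 4 and 7 not involving $\tau$ or $\sigma$ therefore total
$$
O\big(kn+(k'n+p^{3/2})\log p\big).
$$

We show that the remaining terms total $O(W)$, where
$$
W=p^2\log_2(1+k'/\sqrt p).
$$
Since $\log_2(1+z)\ge\min\{1,z\}$ for $z\ge0$, we have
$$
\min\{p^2,k'p^{3/2}\}\le W. \tag{4}
$$
If $k>\sqrt q$, then $k'\ge\sqrt{p/2}$. So (4) gives
$$
p^2=O(W)\qquad\text{whenever }k>\sqrt q. \tag{5}
$$

**Direct auctions in step 2.** Each contributes $O(phk')$. The values of $h$ form a geometric sequence and satisfy both $h\le\sqrt p$ and $k'h\le p$. The total is $O(\min\{k'p^{3/2},p^2\})$, which is $O(W)$ by (4).

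**Table auctions in step 2.** Each contributes, up to a constant factor,
$$
\tau+ph\sigma\le2p^2+ph\,(3p/h+1)=O(p^2).
$$
Such auctions occur only if $k>\sqrt q$. Their parameters are powers of two satisfying
$$
q/k'\le\max\{1,q/k\}\le h\le\sqrt q.
$$
There are at most $1+\log_2(k'/\sqrt q)$ such values. By (5) and $q\ge p/2$, these auctions contribute $O(W)$ in total.

**Step 3.** Here $\delta=O(\sqrt p)$. In table mode, the contribution is $O(p^2+p(\delta+1)^2)=O(p^2)$, which is $O(W)$ by (5). In direct mode it is $O(k'p^{3/2})$. In that case $k'\le\sqrt p$, so this is $O(W)$ by (4).

This proves (1). The number of operations is polynomial by Sections 4 and 5, and each operation takes polynomial time. Finally, $W=O(\min\{p^2\log p,\,kp^{3/2}\})$, which gives the second bound in the theorem. ∎

## 7. Optimality

The $\Omega(kn)$ lower bound is known [12]. We include a short proof that it holds for every prescribed value of $p$, as the optimality claims in Section 1 require.

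**Proposition 9.** Let $k\ge2$ and $1\le p\le n$. Suppose an algorithm makes at most $Q$ queries and finds a maximum packing with probability at least $2/3$ on every instance with parameters $n,k,p$. Then $Q\ge\frac23(k-1)n-1$.

*Proof.* Let $M_1$ be the uniform matroid of rank $p-1$. Choose $(v,i)$ uniformly from $V\times\{2,\dots,k\}$. Let $v$ be the only non-loop of $M_i$, and let all remaining matroids have rank zero. The optimum is $p$, and every maximum packing has $B_i=\{v\}$.

Compare this with the instance in which $M_2,\dots,M_k$ all have rank zero. The only query whose answer differs is $\{v\}$ in $M_i$.

Fix the algorithm's random choices. Until it asks that query, it follows one fixed sequence of at most $Q$ queries. If it never asks it, it produces one fixed output, which is correct for at most one pair $(v,i)$. It is therefore correct for at most $Q+1$ of the $(k-1)n$ pairs. Averaging over its random choices proves the claim. ∎

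Taking $k=n$, Theorem 1 and Proposition 9 place the worst-case query complexity for $k\le n$ between $\Omega(n^2)$ and $O(n^2\log n)$, for both deterministic and randomized algorithms.

Two gaps remain. We do not know whether the logarithmic factor is necessary. Also, when $p=\Theta(n)$ and $k$ is polynomially smaller than $n$, our bound $\tilde O(\min\{n^2,kn^{3/2}\})$ does not meet $\Omega(kn)$. For $p=\Theta(n)$ and $k\le\sqrt n$, it only matches Terao's blocking-flow bound.
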